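\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{On links with Khovanov homology of next-to-minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

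\begin{abstract}
We prove that the Khovanov homology over $\bZ/2$ of an $n$--component link has rank at least $3\cdot 2^{n-1}$ unless the link is a forest of unknots, and we determine the links that attain this bound for every $n$. We also classify the two-component links of rank $12$, which answers a question of Li, Xie and Zhang, and we prove that Khovanov homology detects the torus link $T(2,2l)$ for every $l$. The proofs are based on the spectral sequences of Nahm and of Batson-Seed.
\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology \cite{Kh} of an oriented link $L\subset S^3$ is a bi-graded group $\Kh(L)$ whose Euler characteristic is the Jones polynomial. Throughout this paper the coefficient ring is $\bF=\bZ/2$. The rank of $\Kh(L)$ is an invariant of the unoriented link, and it is at least $2^n$ if $L$ has $n$ components.

Links of small rank have been classified in several cases. Kronheimer and Mrowka \cite{KM} proved that the only knot of rank $2$ is the unknot, and Baldwin and Sivek \cite{BS} proved that the only knots of rank $6$ are the trefoils. We say that a link is an \emph{extension} of $L$ if it is obtained from $L$ by a (possibly empty) sequence of disjoint unions with unknots and connected sums with Hopf links. The extensions of the unknot are called \emph{forests of unknots}. Xie and Zhang \cite{XZ1} proved that these are exactly the links of rank $2^n$. In \cite{XZ2} they found the links of the next rank for $n=2$ and $n=3$: up to mirror images, L4a1 is the only two-component link of rank $8$, and L6n1 is the only three-component link of rank $12$. Binns and Dey \cite{BD} proved a version of the first statement over $\mathbb{Q}$.

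In this paper we extend both theorems of \cite{XZ2}. Li, Xie and Zhang \cite[Question 1.1]{LXZ} listed four two-component links of rank $12$ and asked whether there are others. We show that there is exactly one more.

\begin{Theorem}\label{thm_two}
A two-component link $L$ satisfies $\rank\Kh(L)=12$ if and only if $L$ or its mirror image is isotopic to one of the following:
\begin{itemize}
\item the disjoint union of a trefoil and an unknot;
\item the connected sum of a trefoil and a Hopf link;
\item the link L7n1, which is the closure of the $2$--braid $\sigma_1^3$ with its axis;
\item the torus link $T(2,6)$;
\item the link L9n15, which is the closure of the $3$--braid $(\sigma_1\sigma_2)^2$ with its axis.
\end{itemize}
\end{Theorem}

Our main result determines the second smallest rank, and all the links that have it, for every $n\ge3$. Let $T[n_1,\dots,n_k]$ be the link obtained from the positive torus link $T(k,k)$ by replacing its $i$-th component with $n_i$ parallel copies, taken with framing $0$. For example, $T[1,1,1]=T(3,3)$ is L6n1 up to mirror image, and $T[1,1,1,1]=T(4,4)$.

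\begin{Theorem}\label{thm_all}
Suppose $L$ is an $n$--component link that is not a forest of unknots. Then
$$\rank\Kh(L)\ge 3\cdot 2^{n-1}.$$
Equality holds if and only if $L$ or its mirror image is an extension of one of the five links
$$T[1,1,1],\qquad T[1,1,1,1],\qquad T[1,1,2],\qquad T[2,2],\qquad T[2,3].$$
\end{Theorem}

Both proofs use the inequality $\rank\Kh(K_1\cup K_2)\ge 4\,|\lk(K_1,K_2)|$, which is proved in Corollary \ref{cor_lk}. The torus links $T(2,2l)$ attain equality, and this leads to a detection theorem.

\begin{Theorem}\label{thm_torus}
Let $l\ge1$, and let $T$ be the link $T(2,\pm2l)$ with any orientation. If $L$ is an oriented link such that $\Kh(L)\cong\Kh(T)$ as bi-graded vector spaces, then $L$ is isotopic to $T$.
\end{Theorem}

To our knowledge, detection of $T(2,2l)$ was previously known only for $l\le5$. It is due to Baldwin, Sivek and Xie \cite{BSX} for $l=1$, Xie and Zhang \cite{XZ1} for $l=2$, Martin \cite{Mar} for $l=3$, and Binns and Dey \cite{BD} for $l=4,5$ (with integer coefficients). Each link in Theorem \ref{thm_two} was known to be detected by its \emph{graded} Khovanov homology \cite{XZ1,LXZ,Mar,Bin}.

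Theorem \ref{thm_two} and the results of \cite{XZ1,XZ2} give the following corollary.

\begin{Corollary}\label{cor_12}
A link with at least two components has Khovanov homology of rank at most $12$ if and only if, up to mirror image, it is one of the following:
\begin{itemize}
\item a forest of unknots with two or three components;
\item the link L4a1 or the link L6n1;
\item one of the five links in Theorem \ref{thm_two}. \qed
\end{itemize}
\end{Corollary}

\begin{remark}
The only case of rank at most $12$ that remains is that of knots of rank $10$. Examples are the figure-eight knot, $T(2,5)$ and $T(3,4)$. We do not classify these knots.
\end{remark}

The plan of finding Seifert disks with few intersections and then studying the linking graph comes from \cite{XZ1}, and the use of the Alexander polynomial follows \cite{XZ2,LXZ}. We work with Nahm's spectral sequence \cite{N2} in place of instanton homology and Dowlin's spectral sequence. The main new ingredient is a set of lower bounds for its target (Propositions \ref{prop_sublink} and \ref{prop_Alex}). The proof of Theorem \ref{thm_all} does not use the classifications in \cite{XZ1,XZ2}.

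\section{Preliminaries}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link, and let $\lk(L)=\sum_{i<j}\lk(K_i,K_j)$. By \cite[Corollary 3.2.C]{Shu}, $\Kh(L)$ is the sum of two copies of the reduced homology $\Khr(L)$ with the quantum grading shifted by $\pm1$. Define
$$r(L)=2^{-n}\rank\Kh(L)=2^{1-n}\dim\Khr(L).$$
By the K\"unneth formulas, $r$ is unchanged by extensions. We also set
\begin{align*}
\cV_L(q)&=\sum_{h,j}(-1)^hq^{\,j-3\lk(L)}\dim\Khr^{h,j}(L),\\
Q_L(s)&=\sum_{h,j}s^{\,j-h-2\lk(L)}\dim\Khr^{h,j}(L).
\end{align*}
These polynomials do not depend on the orientation, and taking the mirror image inverts the variable. The first is a normalization of the Jones polynomial, with $\cV_L(1)=2^{n-1}$ and $\cV'_L(1)=0$. In particular,
\begin{equation}\label{eq_odd}
\dim\Khr(L)=2^{n-1}+2\sum_{h\text{ odd}}\dim\Khr^{h}(L).
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.1 and Section 4]{BaSe}}]\label{thm_BS}
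If the components of $L$ are partitioned into two nonempty sublinks $L'$ and $L''$, then $Q_L\ge(s+s^{-1})Q_{L'}Q_{L''}$ coefficientwise. In particular, $r(L)\ge r(L')r(L'')\ge r(L')$.
\end{Theorem}

We will use Bar-Natan's complexes of tangles \cite{BN}, in the category of dotted cobordisms over $\bF$. Shifts of the homological and quantum gradings are denoted by $t$ and $q$. The notation $[X\to Y]$ stands for a mapping cone with subcomplex $Y$ and quotient $X$. Let $\langle D\rangle$ be the unshifted cube of resolutions of a diagram $D$, so that $t^{-n_-}q^{n_+-2n_-}\langle D\rangle$ is an invariant of the oriented tangle. We identify a braid of writhe $w$ with $q^{-w}$ times its invariant. If $e_i$ is the cup-cap tangle, then $\sigma_i=[1\to tq\,e_i]$, and
\begin{equation}\label{eq_sigma}
\sigma_i^2\simeq[1\xrightarrow{S}tq\,e_i\xrightarrow{d}t^2q^3e_i],\qquad
\sigma_i^{-2}\simeq[t^{-2}q^{-3}e_i\xrightarrow{d}t^{-1}q^{-1}e_i\xrightarrow{S}1].
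\end{equation}
Here $S$ is the saddle, and $d$ is the sum of a dot on the cup and a dot on the cap.

Let $D_k$ be the diagram with $2k$ positive crossings that consists of $k$ upward strands and a ring around them, and let $R_k=q\langle D_k\rangle$. Let $J_k=\sigma_{k-1}\cdots\sigma_1\sigma_1\cdots\sigma_{k-1}$. Resolve one crossing between the ring and the last strand. The $0$--resolution is a diagram of $J_k$ with $2k-1$ positive crossings, and the $1$--resolution is a diagram of $J_k^{-1}$ with $2k-1$ negative crossings. Therefore
\begin{equation}\label{eq_ring}
R_k\simeq[J_k\to t^{2k}q^{2k+2}J_k^{-1}].
\end{equation}

Let $\Phi=(\sigma_1\sigma_2)^3$ be the full twist on three strands, so that $J_3=\Phi\sigma_1^{-2}$. The Khovanov homology of $T(3,m)$ is known \cite{Tur,CLSS}. We have $\dim\Khr(T(3,4))=5$, and for $k\ge1$ the Poincar\'e polynomial of $\Khr(T(3,3k))$ is $q^{6k-2}p_k$, where
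\begin{equation}\label{eq_pk}
p_k=1+\sum_{i=0}^{k-1}t^{4i}q^{6i}(t^2q^4+t^3q^6+t^4q^6)+\sum_{i=0}^{k-2}t^{4i+5}q^{6i+10}+2t^{4k}q^{6k+2}.
\end{equation}

Next we review link Floer homology \cite{OS1,Zem}. A Heegaard diagram with two base points on each component of $L$ defines a finitely generated free complex $C(L)$ over $\bF[U_1,V_1,\dots,U_n,V_n]$. It has Alexander gradings $A_i\in\bZ+\frac12\lk(K_i,L-K_i)$, which are preserved by the differential. The variables $V_i$ and $U_i$ change $A_i$ by $1$ and $-1$ respectively, and preserve the other Alexander gradings. There is a Maslov grading modulo $2$ in which the variables are even, and a $\delta$--grading in which the variables and the differential have degree $-1$. Setting all variables to zero and taking homology gives $\HFL(L)$, whose ranks are symmetric under $A\mapsto-A$.

Let $I\subset\{1,\dots,n\}$ be nonempty and let $a\in(\frac12\bZ)^I$. Denote by $C_I(L,a)$ the summand of $C(L)/(U_i,V_i:i\in I)$ on which $(A_i)_{i\in I}=a$. For $j\notin I$, let $\lambda_j=(\frac12\lk(K_i,K_j))_{i\in I}$. We need two standard properties.
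\begin{enumerate}
\item[(P1)] The products $U_jV_j$ are mutually homotopic on $C(L)$. Hence they are null-homotopic on $C_I(L,a)$.
\item[(P2)] For $j\notin I$, the complexes $C_I(L,a)/(U_j-1)$ and $C_I(L,a)/(V_j-1)$ are homotopy equivalent, over the remaining variables and in some order, to $C_I(L-K_j,a+\lambda_j)$ and $C_I(L-K_j,a-\lambda_j)$.
\end{enumerate}
Property (P2) is the formula for forgetting a component \cite[Sections 6--8]{OS1}. Indeed, setting $V_j=1$ gives the complex of $L-K_j$ with an extra free base point. This is the cone of $U_j+U_iV_i$ on $C(L-K_j)[U_j]$, and we may take $i\in I$.

Let $\theta_j=U_j+V_j$, and define
$$\cH_I(L,a)=H_*\big(C_I(L,a)/(\theta_j:j\notin I)\big),\qquad \cH_I(L)=\bigoplus_a\cH_I(L,a).$$
For $I=\{1,\dots,n\}$ this is $\HFL(L)$. For $I=\{i\}$ we write $\cH_i(L)$. This is the reduced unoriented link Floer homology $\widetilde{HFL'}(L)$ of \cite{N1,N2} with the distinguished point on $K_i$. In those papers the common image of $U_j$ and $V_j$ is written as $U_j^{1/2}$.

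\begin{Theorem}[{\cite[Theorem 1.2]{N2}}]\label{thm_Nahm}
There is a spectral sequence from the reduced Khovanov homology of the mirror of $L$ to $\cH_i(L)$, which respects the relative $\delta$--gradings. In particular, $\dim\cH_i(L)\le\dim\Khr(L)$.
\end{Theorem}

For $j\notin I$, the complex defining $\cH_I(L,a)$ is graded by $A_j$ modulo $2$, and multiplication by $U_j$ changes this grading. The long exact sequence of $U_j$ gives, for every $b$,
\begin{equation}\label{eq_parity}
\sum_{b'\in b+2\bZ}\dim\cH_{I\cup\{j\}}(L,(a,b'))\le\dim\cH_I(L,a).
\end{equation}
So if $\cH_I(L,a)=0$, then $\HFL(L)$ vanishes in all degrees with $(A_i)_{i\in I}=a$. Conversely, the latter condition implies that $C_I(L,a)$ is contractible, by the graded Nakayama lemma for $\delta$. Hence these three conditions are equivalent, and the support of $\cH_I(L)$ is symmetric under $a\mapsto -a$.

A component is called \emph{trivial} if it is a split unknot. Let $d_i=\sum_{j\ne i}|\lk(K_i,K_j)|$.

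\begin{Proposition}\label{prop_norm}
\begin{enumerate}
\item If $\cH_i(L,a)=0$ for all $a>d_i/2$, then $K_i$ bounds a disk that meets every other component $K_j$ transversely in $|\lk(K_i,K_j)|$ points.
\item Suppose $d_u,d_v>0$, and $\lk(K_u,K_j)=\lk(K_v,K_j)$ for all $j\ne u,v$. If $|A_u-A_v|\le1$ on the support of $\HFL(L)$, then $K_u$ and $-K_v$ cobound an annulus disjoint from the other components.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) is clear if $K_i$ is trivial. Other trivial components can be deleted without affecting either statement. For a link without trivial components, \cite[Theorem 1.1]{OS2} states that the class with values $c_j$ on the meridians has Thurston norm
$$2\max\Big|\sum_j c_jA_j\Big|-\sum_j|c_j|,$$
where the maximum is over the support of $\HFL(L)$. We may choose a norm-minimizing surface whose boundary on each torus consists of coherently oriented essential curves.

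In (1), the class dual to the meridian of $K_i$ has norm at most $d_i-1$. The boundary of the surface consists of a longitude of $K_i$ and some meridians of the other components. The component containing the longitude caps off to a Seifert surface of $K_i$, say of genus $g$ and meeting $L-K_i$ in $m\ge d_i$ points. Then $2g-1+m\le d_i-1$, so $g=0$ and $m=d_i$.

In (2), the class with $c_u=1$, $c_v=-1$ and all other $c_j=0$ has norm zero. The boundary of the surface consists of one longitude of $K_u$ and one longitude of $-K_v$. Neither bounds a disk because the components are not trivial, so they cobound an annulus.
\end{proof}

The lower bounds in this paper come from the following elementary lemma.

\begin{Lemma}\label{lem_alg}
Let $M=\bigoplus_sM_s$ be a finitely generated graded module over $\bF[U,V]/(UV)$, where $\deg V=1$ and $\deg U=-1$. Let $m_s=\dim M_s$, and let $m_\pm$ be the eventual value of $m_s$ as $s\to\pm\infty$. Let $\theta=U+V$ and $\kappa(M)=\dim\ker\theta+\dim\coker\theta$. Then
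$$\kappa(M)=m_++m_-+2\dim\ker\theta\qquad\text{and}\qquad\kappa(M)\ge\sum_s|m_{s+1}-m_s|.$$
In particular, if $M$ is finite dimensional, then $\kappa(M)\ge2m_s$ for every $s$.
\end{Lemma}

\begin{proof}
The equality holds because $M$ is a finitely generated $\bF[\theta]$--module of rank $m_++m_-$. Since $UV=0$, we have
$$\rank(V|_{M_s})+\rank(U|_{M_{s+1}})\le\min(m_s,m_{s+1}).$$
Restrict $\theta$ to $\bigoplus_{|s|\le N}M_s$ for a large $N$. Its rank is at most the sum of the ranks of $U$ and $V$ on this space, therefore
\begin{align*}
\dim\ker\theta&\ge\sum_{s=-N}^Nm_s-\sum_{s=-N}^{N-1}\min(m_s,m_{s+1})-m_+-m_-\\
&=\frac12\Big(\sum_s|m_{s+1}-m_s|-m_+-m_-\Big).\qedhere
\end{align*}
\end{proof}

\begin{Proposition}\label{prop_sublink}
\begin{enumerate}
\item For $j\notin I$, the number
$$\dim\cH_I(L,a)-\dim\cH_I(L-K_j,a+\lambda_j)-\dim\cH_I(L-K_j,a-\lambda_j)$$
is non-negative and even.
\item If $\cH_I(L,a)\ne0$, and $\cH_I(L-K_j,a\pm\lambda_j)=0$ for all $j\notin I$ and both signs, then $\dim\cH_I(L,a)\ge2^{n-|I|}$.
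\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $M$ be the homology of $C_I(L,a)/(\theta_k:k\notin I\cup\{j\})$, graded by $A_j$. By (P1), $U_jV_j$ and the squares of the other variables act on $M$ by zero. So $M$ is finitely generated over $\bF[U_j,V_j]/(U_jV_j)$, and $\dim\cH_I(L,a)=\kappa(M)$. The maps $V_j-1$ and $U_j-1$ are injective on $M$, with cokernels of dimensions $m_+$ and $m_-$. By (P2), these are the dimensions of the groups $\cH_I(L-K_j,a\pm\lambda_j)$. The result follows from Lemma \ref{lem_alg}.

(2) Label the components so that the complement of $I$ is $\{1,\dots,k\}$. Let $N^p$ be the homology of $C_I(L,a)/(\theta_1,\dots,\theta_p)$, which is graded by $A_{p+1},\dots,A_k$. By (P2) and the assumption, $U_j-1$ and $V_j-1$ are surjective on the finitely generated graded module $N^0$. Hence all variables act nilpotently on $N^0$, and every $N^p$ is finite dimensional. Choose a degree $(s_1,\dots,s_k)$ in which $N^0$ is nonzero. Lemma \ref{lem_alg}, applied to the part of $N^{p-1}$ on which $A_j=s_j$ for $p<j\le k$, gives
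$$\dim N^p_{(s_{p+1},\dots,s_k)}\ge2\dim N^{p-1}_{(s_p,\dots,s_k)}.$$
Therefore $\dim\cH_I(L,a)=\dim N^k\ge2^k$.
\end{proof}

\section{Proof of Theorem \ref{thm_two}}

In this section $L=K_1\cup K_2$ and $l=|\lk(K_1,K_2)|$. Let $\Delta(x,y)$ be the Alexander polynomial of $L$, where $x$ and $y$ correspond to $K_1$ and $K_2$. We normalize it so that $\Delta(x^{-1},y^{-1})=\Delta(x,y)$ and $\Delta(1,1)=l$. Its exponents lie in $\bZ+\frac{l-1}2$. By \cite{OS1}, the graded Euler characteristic of $\HFL(L)$ is
\begin{equation}\label{eq_chi}
\pm(x^{1/2}-x^{-1/2})(y^{1/2}-y^{-1/2})\Delta(x,y).
\end{equation}
The Torres formula \cite{Tor} states that
\begin{equation}\label{eq_Torres}
\Delta(1,y)=\frac{y^{l/2}-y^{-l/2}}{y^{1/2}-y^{-1/2}}\,\Delta_{K_2}(y),
\end{equation}
where $\Delta_{K_2}$ is symmetric and $\Delta_{K_2}(1)=1$. The same holds with the components exchanged. Write
$$(x^{1/2}-x^{-1/2})\Delta(x,y)=\sum_ax^aF_a(y).$$
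Then
\begin{equation}\label{eq_F}
F_{-a}(y)=-F_a(y^{-1}),\qquad\sum_aF_a=0,\qquad\sum_aaF_a=\Delta(1,y).
\end{equation}
Let $\|f\|$ denote the sum of the absolute values of the coefficients of $f$.

\begin{Proposition}\label{prop_Alex}
We have $\|F_a\|\le\dim\cH_1(L,a)$ for all $a$, and hence
$$\|(x-1)\Delta(x,y)\|\le\dim\Khr(L).$$
Suppose $\dim\cH_1(L,a)=2$ and $\HFK(K_1,a\pm l/2)=0$. Then $F_a=y^b-y^c$ with $b\ne c$. If in addition $\cH_1(L,a)$ is supported in one $\delta$--degree, then $|b-c|=1$.
\end{Proposition}

\begin{proof}
Let $M=H_*(C_1(L,a))$, graded by $A_2$, and let $\chi_s$ be the Euler characteristic of $M_s$. By the long exact sequences of $U_2$ and $V_2$, the Euler characteristic of $\HFL(L)$ in degree $(a,s)$ is $2\chi_s-\chi_{s-1}-\chi_{s+1}$. Comparing with \eqref{eq_chi}, we obtain
\begin{equation}\label{eq_Fchi}
F_a=\pm\sum_s(\chi_{s+1}-\chi_s)\,y^{s+1/2}.
\end{equation}
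Lemma \ref{lem_alg}, applied to the parts of $M$ of even and odd Maslov degree, gives $\|F_a\|\le\kappa(M)=\dim\cH_1(L,a)$. The second inequality follows from Theorem \ref{thm_Nahm}.

Under the additional assumptions, $M$ is finite dimensional by (P2), and $\kappa(M)=2$. So $M\cong\bF[\theta_2]/(\theta_2^k)$ as an $\bF[\theta_2]$--module for some $k\ge1$. This module is indecomposable, hence it lies in one Maslov parity. By \eqref{eq_Fchi}, we have $F_a\ne0$ and $F_a(1)=0$, so $F_a=y^b-y^c$ with $b\neq c$. The two generators of $\cH_1(L,a)$ come from the cokernel and the kernel of $\theta_2$, and their $\delta$--degrees differ by $k-1$. If $k=1$, then \eqref{eq_Fchi} gives $|b-c|=1$.
\end{proof}

\begin{Corollary}\label{cor_lk}
We have $\dim\Khr(L)\ge2l$. If equality holds, then
$$\Delta(x,y)=\sum_{k=1}^lx^{a_k}y^{b_k},$$
where the $a_k$ are distinct and the $b_k$ are distinct, and $\dim\cH_1(L,a)=\|F_a\|$ for all $a$.
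\end{Corollary}

\begin{proof}
We may assume $l>0$. Write $\Delta=\sum_bg_b(x)y^b$. By \eqref{eq_Torres}, the numbers $g_b(1)$ add up to $1$ on each of the $l$ residue classes of $b$ modulo $l$. So at least $l$ of the $g_b$ are nonzero, and each of these satisfies $\|(x-1)g_b\|\ge2$. The inequality follows from Proposition \ref{prop_Alex}.

If equality holds, then $\dim\cH_1(L,a)=\|F_a\|$ for all $a$, and exactly $l$ of the $g_b$ are nonzero. They satisfy $g_b(1)=1$ and $\|(x-1)g_b\|=2$, so they are powers of $x$. Exchanging the two components shows that the $a_k$ are distinct as well.
\end{proof}

By Theorem \ref{thm_BS}, it follows that
\begin{equation}\label{eq_rlk}
r(L')\ge|\lk(K,K')|
\end{equation}
for any two components $K,K'$ of any link $L'$.

We also need Martin's braid detection theorem.

\begin{Theorem}[{\cite[Corollary 2]{Mar}}]\label{thm_Martin}
Suppose $K_1$ is an unknot, $l>0$, and $\HFL(L)$ has dimension $2$ in its top $A_1$--degree. Then $K_2$ is a closed braid with axis $K_1$.
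\end{Theorem}

By \eqref{eq_chi}, the dimension of $\HFL(L)$ in each $A_1$--degree is even. So by \eqref{eq_parity}, the dimension hypothesis holds whenever $\cH_1(L)$ has dimension $1$ in its top or bottom degree.

\begin{proof}[Proof of Theorem \ref{thm_two}]
The first four links have rank $12$, see \cite[Section 1]{LXZ}. For $\beta=(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$, the closure of $J_3\beta=\Phi\sigma_2\sigma_1$ is $T(3,4)$, and the closure of $\beta J_3^{-1}=\sigma_2^{-1}\sigma_1$ is the unknot. By \eqref{eq_ring}, the fifth link has $\dim\Khr\le5+1$, and equality holds by Corollary \ref{cor_lk}.

Now suppose $\dim\Khr(L)=6$. Theorem \ref{thm_BS} gives $r(K_1)r(K_2)\le3$, and both factors are odd integers. By \cite{KM,BS}, we may assume that $K_1$ is an unknot and that $K_2$ is an unknot or a trefoil. Corollary \ref{cor_lk} gives $l\le3$, and the Torres formula gives
\begin{equation}\label{eq_F1}
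\sum_ax^aF_a(1)=x^{l/2}-x^{-l/2}.
\end{equation}
We discuss two cases.

\medskip
{\bf Case 1.} $l=3$. By Corollary \ref{cor_lk}, the Torres formula and symmetry, we have $\Delta=xy^b+1+x^{-1}y^{-b}$ for some $b$. Moreover, $\cH_1(L)$ has top degree $3/2$ and has dimension $1$ there. So $K_2$ is the closure of a $3$--braid $\beta$ with axis $K_1$.

By \cite[Theorem 3]{Mor}, $\Delta$ equals $\det(xI-\rho(\beta)(y))$ up to a unit, where $\rho$ is the reduced Burau representation. Therefore $\rho(\beta)(-1)$ has trace $\pm1$. At $y=-1$, the representation $\rho$ is the standard surjection $B_3\to SL_2(\bZ)$, whose kernel is generated by the central element $(\sigma_1\sigma_2)^6$. A matrix of trace $\pm1$ has order $3$ or $6$, so it is conjugate to a power of the image of $\sigma_1\sigma_2$. Hence $\beta$ is conjugate to $(\sigma_1\sigma_2)^k$ for some $k$. Since $K_2=T(3,k)$ is an unknot or a trefoil, $k=\pm1$ or $\pm2$. Up to mirror image, $L$ is $T(2,6)$ or L9n15.

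\medskip
{\bf Case 2.} $l\le2$. The argument in this case is similar to \cite[Section 3]{LXZ}. Let $m/2$ be the top degree of $\cH_1(L)$. Then $m\ge l$ and $m\equiv l \pmod 2$. We claim that $m=l$.

Suppose $m>l$. By Proposition \ref{prop_sublink}, the degrees $\pm l/2$ contribute at least $2$ in total to $\dim\cH_1(L)\le6$, and the degrees $\pm m/2$ contribute at least $2$ each. So these bounds are attained and all other degrees vanish. By Proposition \ref{prop_Alex}, $F_{m/2}=y^b-y^c$ with $b\ne c$.

If $l=0$, then \eqref{eq_F} gives $F_{-m/2}=F_{m/2}$ and $F_0=-2F_{m/2}$. This contradicts $\|F_0\|\le2$.

If $l>0$, then $F_{l/2}=y^p$ for some $p$ by \eqref{eq_F1}. By \eqref{eq_F}, the polynomial $y^p+y^b-y^c$ is symmetric, which means that the multiset $\{p,b,-c\}$ is invariant under negation. So one of its elements is zero and the other two are opposite. In particular the exponents are integers, hence $l=1$ and $m\ge3$. Since $b\ne c$, we have either $b=0$ and $p=c\ne0$, or $c=0$ and $p=-b\ne0$. In both cases
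$$\Delta_{K_2}(y)=\sum_aaF_a=\frac12(y^p+y^{-p})+\frac m2(y^b+y^{-b}-y^c-y^{-c})$$
has constant term $\pm m$. This is impossible for an unknot or a trefoil, and the claim is proved.

By Proposition \ref{prop_norm}, $K_1$ bounds a disk that meets $K_2$ in $l$ points. If $l\le1$, then $L$ is an extension of $K_2$. So $r(K_2)=3$, and $L$ is one of the first two links on the list.

Suppose $l=2$. If $F_0=0$, then $F_1$ is symmetric by \eqref{eq_F}. Its exponents lie in $\bZ+\frac12$, so $F_1(1)$ is even, which contradicts \eqref{eq_F1}. Hence $\cH_1(L,0)\ne0$. The dimensions of $\cH_1(L,\pm1)$ are odd by Proposition \ref{prop_sublink}, so one of them equals $1$. By Theorem \ref{thm_Martin}, $K_2$ is the closure of a $2$--braid $\sigma_1^k$ with axis $K_1$, where $k=\pm1$ or $\pm3$. If $k=\pm1$, then $L=T(2,\pm4)$, which has rank $8$. Therefore $L$ is L7n1 or its mirror image.
\end{proof}

\section{Proof of Theorem \ref{thm_all}}

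We start with two computations of the complex of a ring. The first concerns the $(2,-2)$ pretzel tangle. It can also be carried out by the methods of \cite{KWZ}, and we do not claim that it is new. Both statements resemble Bhat's exact triangle in instanton homology \cite{Bhat}.

\begin{Lemma}\label{lem_R2}
We have $R_2\simeq\sigma_1^2\oplus t^4q^6\sigma_1^{-2}$.
\end{Lemma}

\begin{proof}
We work in Bar-Natan's deformation over $\bF[H]$, in which a dot $x$ satisfies $x^2=Hx$, and set $H=0$ at the end. Formulas \eqref{eq_sigma} and \eqref{eq_ring} remain valid. With $e=e_1$, the complex $R_2$ is the cone of a map of bidegree $(1,0)$ from
$$[1\xrightarrow{S}tq\,e\xrightarrow{d}t^2q^3e]\qquad\text{to}\qquad[t^2q^3e\xrightarrow{d}t^3q^5e\xrightarrow{S}t^4q^6\,1].$$
This map has two components, $f_1\colon tq\,e\to t^2q^3e$ and $f_2\colon t^2q^3e\to t^3q^5e$. Each is a linear combination of $H$ and the two dots. The equations $f_1S=0$ and $Sf_2=0$ give $f_1,f_2\in\{0,d\}$. Since $df_1=f_2d$ and $d^2=Hd\ne0$, we have $f_1=f_2$. The map with $f_1=f_2=d$ is null-homotopic through the identity of $t^2q^3e$, so the cone splits.
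\end{proof}

Suppose a component $K_v$ of $L$ bounds a disk that meets the rest of $L$ in two points, lying on different components $K_a$ and $K_b$. Orient $L$ so that $\lk(K_v,K_a)=\lk(K_v,K_b)=1$. Let $L_\pm$ be obtained from $L-K_v$ by inserting $\sigma_1^{\pm2}$ at the disk. This changes $\lk(K_a,K_b)$ by $\pm1$ and preserves the other linking numbers. Lemma \ref{lem_R2} gives
\begin{equation}\label{eq_avg}
r(L)=\tfrac12\big(r(L_+)+r(L_-)\big),
\end{equation}
and the skein relation of the Jones polynomial gives
\begin{equation}\label{eq_skein}
q^{-1}\cV_{L_+}+q\,\cV_{L_-}=(q^2+q^{-2})\,\cV_{L-K_v}.
\end{equation}

\begin{Lemma}\label{lem_R3}
We have $R_3\simeq[t^6q^8\Phi^{-1}\to\Phi]$.
\end{Lemma}

\begin{proof}
Let $e=e_1$, $\Phi'=t^6q^8\Phi^{-1}$, and $E=[t^2q^3e\xrightarrow{d}t^3q^5e]$. Reidemeister moves give $\Phi^{\pm1}e\simeq(t^4q^6)^{\pm1}e$, and dots slide along strands up to homotopy. Hence by \eqref{eq_sigma},
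$$J_3=\Phi\sigma_1^{-2}\simeq[E\to\Phi],\qquad t^6q^8J_3^{-1}=\Phi'\sigma_1^2\simeq[\Phi'\to tE].$$
By \eqref{eq_ring}, $R_3$ is the cone of a map $f$ of bidegree $(1,0)$ from the first complex to the second. Let $\Hom^i$ denote the homotopy classes of maps of bidegree $(i,0)$. We claim that
$$\Hom^1(\Phi,tE)=\Hom^1(E,\Phi')=\Hom^1(\Phi,\Phi')=0.$$
Multiplication by $\Phi$ is an equivalence of the homotopy category. So the first group is $\Hom^1(1,t^{-3}q^{-6}E)$ and the second is $\Hom^1(t^{-2}q^{-2}E,1)$. Both vanish because $E$ lies in homological degrees $2$ and $3$. The third group is $\Hom^1(1,t^6q^8\Phi^{-2})$. In general $\Hom^1(1,X)$ is the unreduced homology of the closure of $X$ in bidegree $(1,3)$. The third group is therefore dual to the unreduced homology of the closure of $\Phi^2$ in bidegree $(5,5)$. That homology has Poincar\'e polynomial $(q^{-3}+q^{-1})p_2$, in which the coefficient of $t^5$ is $q^7+q^9$. This proves the claim.

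By the claim and the long exact sequences of $\Hom$, the map $f$ is homotopic to one whose only component is a chain map $E\to tE$. Such a map is zero or the identity, because the endomorphisms of $e$ of degree zero are scalars and $d\ne0$.

Suppose it is zero, so that the cone in \eqref{eq_ring} splits. The closure of $R_3\sigma_1e_2$ is a Hopf link, whereas the closures of $J_3\sigma_1e_2$ and $J_3^{-1}\sigma_1e_2$ are an unknot and a trefoil. Comparing reduced ranks gives $2=1+3$, a contradiction. So the component is the identity, and cancelling it by Gaussian elimination leaves $[\Phi'\to\Phi]$.
\end{proof}

\begin{Lemma}\label{lem_values}
The five links in Theorem \ref{thm_all} satisfy $r\le3/2$. The links $T[1,1,1,2]$, $T[3,3]$ and $T[1,1,1,1,1]$ satisfy $r>3/2$.
\end{Lemma}

\begin{proof}
The links $T[1,1,1]$, $T[1,1,2]$, $T[2,2]$ and $T[2,3]$ are the closures of $R_2\sigma_1^2$, $R_2^2\sigma_1^2$, $R_2^2$ and $R_2^3$. The reduced rank of $T(2,k)$ is $|k|$ for $k\ne0$, and is $2$ for $k=0$. By Lemma \ref{lem_R2}, the four links have reduced ranks
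$$4+2=6,\quad 6+2\cdot2+2=12,\quad 4+2\cdot2+4=12,\quad 6+3\cdot2+3\cdot2+6=24.$$

The link $T[1,1,1,1]$ is the closure of $R_3\Phi$, and we apply \eqref{eq_ring}. The closure of $J_3^{-1}\Phi=\sigma_1^2$ has reduced rank $4$. The braid $J_3\Phi$ is conjugate to $\Phi\sigma_1^2\sigma_2^2$. Resolving one $\sigma_2$ and then one $\sigma_1$ produces a Hopf link, an unknot and $T(3,4)$. So $T[1,1,1,1]$ has reduced rank at most $4+2+1+5=12$.

For the other three links we use \eqref{eq_odd}, with the orientations that make them positive. It suffices to find more than $2^{n-3}$ independent classes of odd homological degree. The links $T[1,1,1,2]$ and $T[3,3]$ are the closures of $R_3^2\Phi$ and $R_3^3$. We multiply their reduced complexes by $q^2$. By Lemma \ref{lem_R3}, these complexes are filtered, with subquotients given by copies of
$$X_i=q^2(t^6q^8)^i\cdot\big(\text{reduced complex of the closure of }\Phi^{3-2i}\big).$$
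Here $0\le i\le2$ for the first link and $0\le i\le3$ for the second. The differentials in the resulting spectral sequences have bidegree $(1,0)$ and decrease $i$. By \eqref{eq_pk}, the homology of $X_i$ is nonzero exactly in the following bidegrees:
$$
\begin{array}{c|l|l}
&\text{even homological degree}&\text{odd homological degree}\\\hline
X_0&(0,0),(2,4),(4,6),(6,10),&(3,6),(5,10),(7,12),\\
&(8,12),(10,16),(12,18),(12,20)&(9,16),(11,18)\\\hline
X_1&(6,8),(8,12),(10,14),(10,16)&(9,14)\\\hline
X_2&(8,12),(8,14),(10,16),(12,20)&(9,14)\\\hline
X_3&(6,8),(6,10),(8,12),(10,16),&(7,10),(9,12),(11,16),\\
&(12,18),(14,22),(16,24),(18,28)&(13,18),(15,22)
\end{array}
$$
No differential can hit an odd class of $X_0$, and no differential can leave an odd class of $X_3$. Hence $T[1,1,1,2]$ has at least $5>4$ odd classes, and $T[3,3]$ has at least $10>8$.

Finally, $T[1,1,1,1,1]$ is obtained from $T[1,1,1,2]$ by inserting a positive full twist between the two rings. Inserting a cup-cap instead gives the disjoint union of $T(3,3)$ and an unknot, in a diagram with $12$ positive and $6$ negative crossings. In the present normalization its Poincar\'e polynomial is $t^6q^7(1+q^2)p_1$. The map $d$ in \eqref{eq_sigma} is zero on this homology, since both dots lie on the unknot. So the complex of $T[1,1,1,1,1]$ has the form $[N\to N']$, where $N$ is the complex of $T[1,1,1,2]$ and $H_*(N')$ has Poincar\'e polynomial
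$$(t^7q^8+t^8q^{10})(1+q^2)p_1.$$
The classes of $H_*(N)$ in bidegrees $(3,6)$ and $(5,10)$ survive, because $H_*(N')$ starts in homological degree $7$. The three classes of $H_*(N')$ in bidegree $(11,18)$ survive, because $(10,18)$ does not appear in the table. This gives $5>4$ odd classes.
\end{proof}

We now turn to the topological consequences of a small value of $r$.

\begin{Lemma}\label{lem_disk}
If $r(L)<3$, then every component $K_i$ bounds a disk that meets every other component $K_j$ transversely in $|\lk(K_i,K_j)|$ points.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop_norm}, it suffices to show that $\cH_i(L)$ is supported in degrees $|a|\le d_i/2$. We use induction on $n$. If $n=1$, then $\cH_i(L)=\HFK(L)$ has odd dimension less than $3$, so it is supported in degree $0$.

Let $n>1$. By Theorem \ref{thm_BS}, the inductive hypothesis applies to all proper sublinks. Starting from $K_i$ and applying Proposition \ref{prop_sublink}(1) repeatedly, we see that the degrees $|a|\le d_i/2$ contribute at least $2^{n-1}$ to $\dim\cH_i(L)$. Suppose $\cH_i(L,a)\ne0$ for some $a>d_i/2$. For $j\ne i$, the group $\cH_i(L-K_j)$ is supported in degrees of absolute value at most $d_i/2-|\lambda_j|$. So Proposition \ref{prop_sublink}(2) applies to $a$ and to $-a$. It follows that $\dim\cH_i(L)\ge3\cdot2^{n-1}$, which contradicts Theorem \ref{thm_Nahm}.
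\end{proof}

The \emph{linking graph} $G(L)$ has a vertex for each component, and an edge for each pair of components with nonzero linking number. Suppose $r(L)<2$. Then all linking numbers are $0$ or $\pm1$ by \eqref{eq_rlk}. By Lemma \ref{lem_disk}, if $n>1$ and a vertex $v$ has degree at most $1$, then $L$ is an extension of $L-K_v$. If $v$ has degree $2$, then the links $L_\pm$ are defined and satisfy \eqref{eq_avg} and \eqref{eq_skein}.

\begin{Lemma}\label{lem_gap}
If $r(L)<2$ and $G(L)$ is a forest, then $L$ is a forest of unknots. If $L$ is any link such that $G(L)$ contains a cycle, then $r(L)\ge3/2$.
\end{Lemma}

\begin{proof}
The first statement follows by removing vertices of degree at most $1$ one at a time. For the second we use induction on $n$. We may assume that $r(L)<2$, and after passing to a sublink, that $G(L)$ is a cycle. Form $L_\pm$ at any vertex. If $n=3$, then one of $L_\pm$ has linking number $\pm2$, so $r(L)\ge\frac12(2+1)$ by \eqref{eq_rlk} and \eqref{eq_avg}. If $n>3$, then both $G(L_\pm)$ are cycles of length $n-1$, and the result follows from \eqref{eq_avg}.
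\end{proof}

\begin{Lemma}\label{lem_twins}
Suppose $r(L)<2$. Let $u\neq v$ be vertices of positive degree such that $\lk(K_u,K_j)=\lk(K_v,K_j)$ for all $j\ne u,v$. Then $L$ is obtained from $L-K_v$ by adding a parallel copy of $K_u$ with framing $\lk(K_u,K_v)$.
\end{Lemma}

\begin{proof}
Let $I=\{u,v\}$. By Proposition \ref{prop_norm}, it suffices to show that $\cH_I(L)$ is supported in the strip of degrees $(a,b)$ with $|a-b|\le1$. We prove this by induction on $n$, allowing $u$ and $v$ to have degree zero. In that case both components are trivial and the statement is clear.

Otherwise $u$ and $v$ are adjacent or have a common neighbor. If they are adjacent, let $L_0=K_u\cup K_v$. This is a Hopf link, and $\cH_I(L_0)$ has dimension $1$ in each of the four degrees $(\pm\frac12,\pm\frac12)$. If they are not adjacent, let $L_0=K_u\cup K_w\cup K_v$ for a common neighbor $w$. This is a connected sum of two Hopf links by Lemma \ref{lem_gap}. Then $\HFL(L_0)$ has dimension $4$ in each of the same four $(A_u,A_v)$--degrees, so $\cH_I(L_0)$ has dimension at least $2$ in each of them by \eqref{eq_parity}.

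Add the remaining components one at a time, and apply Proposition \ref{prop_sublink}(1). Every shift $\lambda_j$ has two equal entries, so it preserves the strip. We obtain numbers $c_a\ge0$ with $\sum_ac_a=2^{n-1}$ and the following property: for each $a$ and each of the two classes of $A_v$ modulo $2$, the part of $\cH_I(L)$ in the strip with $A_u=a$ and with $A_v$ in that class has dimension at least $c_a$. By \eqref{eq_parity}, $\dim\cH_u(L,a)\ge c_a$.

Suppose $\cH_I(L,(a,b))\ne0$ for some $(a,b)$ outside the strip. By the inductive hypothesis and Proposition \ref{prop_sublink}(2), the group $\cH_I(L)$ has dimension at least $2^{n-2}$ in each of the degrees $\pm(a,b)$. If $a\ne0$, then \eqref{eq_parity} gives $\dim\cH_u(L,\pm a)\ge c_{\pm a}+2^{n-2}$. If $a=0$, then $b$ is an integer because $A_u-A_v\in\bZ$. So $b\equiv-b\pmod2$, and \eqref{eq_parity} gives $\dim\cH_u(L,0)\ge c_0+2^{n-1}$. In both cases $\dim\cH_u(L)\ge2^n$, which contradicts $r(L)<2$.
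\end{proof}

Let $G[n_1,\dots,n_k]$ be the complete multipartite graph with parts of sizes $n_1,\dots,n_k$. It is the linking graph of $T[n_1,\dots,n_k]$.

\begin{Corollary}\label{cor_multi}
Suppose $r(L)<2$, all linking numbers of $L$ are non-negative, and $G(L)=G[n_1,\dots,n_k]$ with $k\ge2$. Then $L$ is isotopic to $T[n_1,\dots,n_k]$.
\end{Corollary}

\begin{proof}
We use induction on $n$, starting from the positive Hopf link. If some $n_i\ge2$, apply Lemma \ref{lem_twins} to two vertices of that part. The framing is $0$, as in the definition of $T[n_1,\dots,n_k]$. If all $n_i=1$, apply Lemma \ref{lem_twins} to any two vertices. Adding a parallel copy with framing $1$ to a component of $T(k-1,k-1)$ gives $T(k,k)$.
\end{proof}

The \emph{sign} of a cycle in $G(L)$ is the sign of the product of the linking numbers along it. It does not depend on the orientation. A cycle is \emph{induced} if it has no chord.

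\begin{Lemma}\label{lem_cycles}
Suppose $r(L)=3/2$. Then either all induced cycles of $G(L)$ have length $3$, or all have length $4$. Moreover, $L$ or its mirror image can be oriented so that all linking numbers are non-negative.
\end{Lemma}

\begin{proof}
First suppose that $G(L)$ is itself a cycle of length $n$. If its sign is positive, then $L$ can be oriented with non-negative linking numbers. For $n=3$, taking the mirror image reverses the sign. So by Corollary \ref{cor_multi}, a triangle of sign $\pm$ corresponds to $T(3,\pm3)$, and a positive $4$--cycle corresponds to $T[2,2]$.

For $n\ge4$, form $L_\pm$ at a vertex $v$. Their linking graphs are cycles of length $n-1$ with opposite signs. By Lemma \ref{lem_gap} and \eqref{eq_avg}, we have $r(L_\pm)=3/2$. If $G(L)$ is a negative $4$--cycle, it follows that $L_\pm=T(3,\mp3)$, while $L-K_v$ is a connected sum of two Hopf links. Since $\cV_{T(3,3)}=q^{-5}+q^{-1}+2q^3$, Equation \eqref{eq_skein} becomes
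$$3q^4+2+3q^{-4}=(q^2+q^{-2})^3,$$
which is false. So negative $4$--cycles do not occur. This excludes $n=5$, because one of $G(L_\pm)$ would be a negative $4$--cycle, and by induction it excludes all $n\ge5$.

In general, let $L'\subset L$ be the sublink given by an induced cycle of length $n'$. Then $r(L')=3/2$ by Theorem \ref{thm_BS} and Lemma \ref{lem_gap}, so $L'$ is $T(3,3)$, $T(3,-3)$ or $T[2,2]$. All components of $L$ are unknots, and $r(L)=r(L')$. Hence Theorem \ref{thm_BS} gives
$$Q_L=(s+s^{-1})^{n-n'}Q_{L'}.$$
The polynomial $Q_{T(3,3)}=s^{-2}+2+s+2s^2$ is not invariant under $s\mapsto s^{-1}$. The polynomial $Q_{T[2,2]}$ is invariant, because $T[2,2]$ is isotopic to its mirror image. Therefore $Q_L$ determines which of the three links $L'$ is, and all induced cycles give the same one. After taking the mirror image if necessary, all induced cycles are positive. They generate the cycle space of $G(L)$, so all cycles are positive, and the required orientation exists.
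\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
The inequality follows from Lemma \ref{lem_gap}. By Lemmas \ref{lem_values} and \ref{lem_gap}, the five links and their extensions attain it.

Now suppose $r(L)=3/2$. The graph $G=G(L)$ contains a cycle. After removing vertices of degree at most $1$, we may assume that all degrees are at least $2$. By Corollary \ref{cor_multi} and Lemma \ref{lem_cycles}, it suffices to prove that $G$ is one of
\begin{equation}\label{eq_graphs}
G[1,1,1],\qquad G[1,1,1,1],\qquad G[1,1,2],\qquad G[2,2],\qquad G[2,3].
\end{equation}
We use induction on $n$, and discuss two cases.

\medskip
{\bf Case 1.} Every vertex has degree at least $3$. Deleting a vertex leaves a graph with all degrees at least $2$. The corresponding sublink has $r=3/2$, so this graph is in \eqref{eq_graphs}.

If the induced cycles of $G$ have length $4$, then $G$ is bipartite with at most $6$ vertices, so $G=G[3,3]$. If they have length $3$, then $n\le5$, and every vertex is non-adjacent to at most $n-4$ others. So $G$ is $G[1,1,1,1]$, $G[1,1,1,1,1]$, $G[1,1,1,2]$ or $G[1,2,2]$. The last graph is excluded because it contains an induced $4$--cycle. The graphs $G[3,3]$, $G[1,1,1,1,1]$ and $G[1,1,1,2]$ are excluded by Corollary \ref{cor_multi} and Lemma \ref{lem_values}. Hence $G=G[1,1,1,1]$.

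\medskip
{\bf Case 2.} There is a vertex $v$ of degree $2$, with neighbors $a$ and $b$. The graph $G$ has no two disjoint cycles, since otherwise $r(L)\ge9/4$ by Theorem \ref{thm_BS}. Hence $G$ has no bridge, because both sides of a bridge would contain a cycle. So $v$ lies on a cycle, and a shortest cycle through $v$ is induced. Form $L_\pm$ at $v$.

Suppose the induced cycles have length $3$. Then $a$ and $b$ are adjacent, and one of $L_\pm$ has $r\ge2$ by \eqref{eq_rlk}. By \eqref{eq_avg}, the other has $r=1$. Its linking graph is obtained from $G$ by deleting $v$ and the edge $ab$, and it is a forest by Lemma \ref{lem_gap}. All vertices of this forest other than $a$ and $b$ have degree at least $2$. So it either consists of the two isolated vertices $a$ and $b$, or it is a path from $a$ to $b$. In the first case $G=G[1,1,1]$. In the second case the path and the edge $ab$ form an induced cycle of $G$, so the path has length $2$ and $G=G[1,1,2]$.

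Suppose the induced cycles have length $4$. Then $a$ and $b$ are not adjacent, and they have a common neighbor other than $v$. Both $L_\pm$ have the linking graph $G'$ obtained from $G-v$ by adding the edge $ab$. This graph contains a triangle, so $r(L_\pm)=3/2$ by Lemma \ref{lem_gap} and \eqref{eq_avg}. All degrees of $G'$ are at least $2$, so by induction $G'$ is $G[1,1,1]$, $G[1,1,1,1]$ or $G[1,1,2]$. The graph $G$ has no triangle, and it is obtained from $G'$ by subdividing one edge. That edge must lie on every triangle of $G'$, and therefore $G=G[2,2]$ or $G[2,3]$.
\end{proof}

\section{Proof of Theorem \ref{thm_torus}}

The following lemma is a known property of the second derivative of the Jones polynomial \cite{Mur}. We include a proof.

\begin{Lemma}\label{lem_Jones}
The Jones polynomial of a link determines its number of components. If the link is $K_1\cup K_2$, it also determines $\lk(K_1,K_2)$ and $\Delta_{K_1}''(1)+\Delta_{K_2}''(1)$.
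\end{Lemma}

\begin{proof}
The first two quantities are determined by the equations $\cV_L(1)=2^{n-1}$ and $\cV_L'(1)=0$. Write $\cV_L(e^z)=2^{n-1}(1+w(L)z^2+\cdots)$. Let $(L^+,L^-,L^0)$ be the oriented skein triple at a self-crossing of a component, and let $\mu$ be the linking number of the two new components of $L^0$. Then
$$q^{-2}\cV_{L^+}-q^2\cV_{L^-}=(q^{-1}-q)q^{3\mu}\cV_{L^0},$$
which gives $w(L^+)-w(L^-)=-12\mu$. The corresponding difference of $\Delta''(1)$ for that component is $2\mu$. So $w(L)+6\sum_i\Delta_{K_i}''(1)$ is an invariant of link homotopy. For two components, it therefore depends only on the linking number \cite{Mil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torus}]
We have $\Khr(L)\cong\Khr(T)$, which has dimension $2l$ and is supported in one $\delta$--degree. By Lemma \ref{lem_Jones}, $L=K_1\cup K_2$ has the same linking number as $T$, and
\begin{equation}\label{eq_a2}
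\Delta_{K_1}''(1)+\Delta_{K_2}''(1)=0.
\end{equation}
So equality holds in Corollary \ref{cor_lk}, and $\Delta(x,y)=\sum_{k=1}^lx^{a_k}y^{b_k}$ with distinct $a_k$ and distinct $b_k$.

Let $\Lambda=\{\frac{1-l}2,\frac{3-l}2,\dots,\frac{l-1}2\}$. The Torres formula reads $\sum_kx^{a_k}=\Delta_{K_1}(x)\sum_{i\in\Lambda}x^i$. Applying $(x\frac{d}{dx})^2$ at $x=1$, we obtain
$$l\,\Delta_{K_1}''(1)=\sum_ka_k^2-\sum_{i\in\Lambda}i^2.$$
The $a_k$ are $l$ distinct elements of $\bZ+\frac{l-1}2$. So the right-hand side is non-negative, and it vanishes only if $\{a_k\}=\Lambda$. The same holds for $K_2$ and the $b_k$. By \eqref{eq_a2}, there is a permutation $\pi$ of $\Lambda$ such that
$$\Delta(x,y)=\sum_{i\in\Lambda}x^iy^{\pi(i)}.$$

By Corollary \ref{cor_lk}, $\dim\cH_1(L,a)=\|F_a\|$ vanishes for $|a|>l/2$. So $K_1$ is an unknot by Proposition \ref{prop_norm}. For $a\in\bZ+\frac l2$ with $|a|<l/2$, we have
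$$F_a=y^{\pi(a-1/2)}-y^{\pi(a+1/2)},$$
and hence $\dim\cH_1(L,a)=2$. By Theorem \ref{thm_Nahm}, $\cH_1(L)$ is supported in one $\delta$--degree. Proposition \ref{prop_Alex} now gives $|\pi(i+1)-\pi(i)|=1$ whenever $i,i+1\in\Lambda$. Since $\pi$ is a permutation, there is a sign $\epsilon$ such that $\pi(i)=\epsilon i$ for all $i$.

It remains to find an annulus, as in the work of Binns and Martin \cite{BM} on Floer-theoretic detection of these links. For $\Delta=\sum_{i\in\Lambda}(xy^\epsilon)^i$, the polynomial \eqref{eq_chi} has norm $4l$. By \eqref{eq_parity}, we have $\dim\HFL(L)\le2\dim\cH_1(L)=4l$. So the support of $\HFL(L)$ equals the support of its Euler characteristic, on which $|A_1-\epsilon A_2|\le1$. Apply Proposition \ref{prop_norm}(2), after reversing $K_2$ if $\epsilon=-1$. It shows that $K_2$ is parallel to the unknot $K_1$. Therefore $L$ is $T(2,\pm2l)$ with some orientation.

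There are at most two such oriented links with the linking number of $T$: one with the braid orientation, and one that bounds an oriented annulus. They coincide if $l=1$, and they have different Jones polynomials if $l>1$. Hence $L$ is isotopic to $T$.
\end{proof}

\end{document}
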